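# The fixed point equation for weighted minima with arbitrary random weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given any random sequence of positive weights $T_j$, we describe all positive solutions of
$$W\stackrel{d}{=}\inf_j T_jW_j .$$
No moment condition is imposed, and a characteristic exponent need not exist. Every solution has two components. The first is a mixture of Weibull type whose shape parameter may be spread over the set $I=\{\beta>0:\mathbb E\sum_jT_j^{-\beta}\le1\}$. The second is singular, and it is absent if some weight is smaller than one with positive probability. We then determine exactly which intensity measures of the weights force all solutions to be Weibull mixtures of shape $\min I$, and which ones force the mixing variable to be unique as well. Both properties can fail. For instance, $W\stackrel d=N\min(W_1,\dots,W_N)$ has a solution concentrated on the rationals for a suitable nongeometric random $N$. The analysis rests on the fact that the disintegration of any solution is superharmonic along almost every realization of the weighted tree. Iterating this property leads to a moment problem and then to the Choquet–Deny theorem.

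## 1. Introduction

Given a random sequence $T=(T_j)_{j\ge1}$ with values in $(0,\infty]$, consider the stochastic fixed point equation
$$W\stackrel d=\inf_{j\ge1}T_jW_j,\tag{1.1}$$
where $W_1,W_2,\dots$ are i.i.d. copies of $W$, independent of $T$. An infinite weight stands for an absent term, so the number $N$ of finite weights may be random and may be infinite. We want to determine the set $\mathfrak F_T^+$ of all solutions $F\neq\delta_\infty$ on $(0,\infty]$. In terms of $\overline F(t)=\mathbb P(W\ge t)$, the equation reads
$$\overline F(t)=\mathbb E\prod_j\overline F(t/T_j),\qquad t>0.\tag{1.2}$$
Negative solutions and the equation for maxima reduce to this problem by reflections, see [6].

Put $\mathbb R^>=(0,\infty)$, let $\Lambda=\mathbb E\sum_j\delta_{T_j}$ be the intensity measure of the weights on $\mathbb R^>$, and define
$$m(\beta)=\int s^{-\beta}\Lambda(ds),\qquad I=\{\beta>0: m(\beta)\le1\}.$$
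Our *standing assumption*, which only removes elementary cases, is that $m(0)=\mathbb EN>1$ and that $\Lambda$ is not concentrated at $1$. Since $m$ is convex and lower semicontinuous, $I$ is either empty or a closed interval with minimum $\alpha>0$.

The closed multiplicative group $\mathbb G$ generated by the support of $\Lambda$ is $\mathbb R^>$ (continuous case) or $r^{\mathbb Z}$ with $r>1$ (geometric case). In the continuous case let $\mathfrak H$ be the set of positive constants. In the geometric case let it be the set of positive, left continuous, multiplicatively $r$-periodic functions $h$ for which $h(t)t^\alpha$ is nondecreasing.

For deterministic weights with $\inf_jT_j>1$, Alsmeyer and Rösler [6] showed that solutions exist only if $m(\alpha)=1$, and that they are then given by $\overline F(t)=\exp(-h(t)t^\alpha)$, $h\in\mathfrak H$. They conjectured that random weights lead to mixtures of the deterministic solutions, with a mixing law that solves a related equation. Partial results for random weights are due to Jagers and Rösler [10] and to Alsmeyer and Meiners [5].

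Alsmeyer, Biggins and Meiners [2] proved that the solutions are exactly
$$\overline F(t)=\mathbb E\exp(-h(t)t^\alpha U),\quad h\in\mathfrak H,\qquad\text{where}\quad U\stackrel d=\sum_jT_j^{-\alpha}U_j.\tag{1.3}$$
They assume that $m(\alpha)=1$ and that a finite nonnull $U\ge0$ as in (1.3) exists. They further need either
$$m(\theta)<\infty\quad\text{for some }\theta\in[0,\alpha),\tag{1.4}$$
or $0<\mathbb E\sum_jT_j^{-\alpha}\log T_j<\infty$ together with an $L\log L$ condition. Alsmeyer and Mallein [4] obtained (1.3) in the boundary case $\mathbb E\sum_jT_j^{-\alpha}\log T_j=0$ under a finite variance and $L\log^2L$-type conditions. Solutions arising from explosive branching processes are studied in [10] and [3].

The present article removes all of these hypotheses.

- Theorem 4.1 describes $\mathfrak F_T^+$ for every $T$. If $\mathbb G=\mathbb R^>$ and $\Lambda((0,1))>0$, for example, the solutions are the functions $\mathbb E\exp(-\int_It^\beta V(d\beta))$, where the random measure $V$ solves an additive fixed point equation.
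- Corollary 4.2 shows that all solutions in the boundary case are Weibull mixtures, without further conditions. It also gives a necessary and sufficient condition for existence when $N<\infty$.
- Theorem 4.3 shows that (1.3) holds for all $T$ with a given intensity measure *if and only if* (1.4) holds. All solutions are Weibull mixtures of shape $\alpha$ for all such $T$ *if and only if* (1.4) holds or $I=\{\alpha\}$.
- Proposition 5.3 gives a solution that is not a Weibull mixture although $\sum_jT_j^{-1}=1$ a.s. This answers the question, raised in Section 4 of [5], whether further solutions can exist when the additive martingale has a nondegenerate limit.

Thus the conjecture of [6], read as a statement about Weibull mixtures, is false in general, and Theorem 4.1 is its corrected form. We do not treat negative weights, and we give no general existence criterion when $N=\infty$ is possible.

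Section 2 collects basic facts and two existence results. Section 3 contains the main step, a pathwise harmonic analysis. The description of $\mathfrak F_T^+$ follows in Section 4, and the counterexamples are constructed in Section 5.

## 2. Basic results and existence of solutions

Let $\mathbb V=\bigcup_{n\ge0}\mathbb N^n$ be the Ulam–Harris tree and $\mathbf T=(T(v))_{v\in\mathbb V}$ a family of i.i.d. copies of $T=T(\varnothing)$. Put $L(\varnothing)=1$, $L(vj)=L(v)T_j(v)$ and $\mathcal A_n=\sigma(T(v):|v|<n)$. Sums and products extend only over indices of finite weight. Following [1], we call a measurable function $Y$ of $\mathbf T$ *endogenous*. We write $[Y]_v$ for the same function of the subtree rooted at $v$.

A jointly measurable endogenous process $Y=(Y(t))_{t>0}$ with values in $[0,\infty]$ is called *additive* if
$$Y(t)=\sum_j[Y]_j(t/T_j)\quad\text{a.s. for each }t>0.\tag{2.1}$$
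Put $\phi_Y(t)=-\log\mathbb Ee^{-Y(t)}$. Iteration of (2.1) and martingale convergence give
$$\sum_{|v|=n}\phi_Y(t/L(v))=-\log\mathbb E\big(e^{-Y(t)}\mid\mathcal A_n\big)\longrightarrow Y(t)\quad\text{a.s.}\tag{2.2}$$

A *hazard function* is a nondecreasing, left continuous $z:\mathbb R^>\to[0,\infty]$ with $z(0+)=0$. For an additive random hazard function, (2.1) holds a.s. for all $t$ simultaneously. The first lemma is the known disintegration of solutions, see [7, 5, 2].

**Lemma 2.1.** *The formula $\overline F(t)=\mathbb Ee^{-Z(t)}$ defines a bijection between the additive hazard functions $Z$ and $\mathfrak F_T^+\cup\{\delta_\infty\}$.*

**Proof.** If $Z$ is additive, (2.2) with $n=1$ gives (1.2), and the limit in (2.2) shows that $F$ determines $Z$.

Conversely, let $F$ be a solution and put $Z_n(t)=-\sum_{|v|=n}\log\overline F(t/L(v))$. Then $e^{-Z_n(t)}$ is a bounded martingale. Hence
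$$Z(t)=\sup_{u<t,\ u\in\mathbb Q}\ \liminf_n Z_n(u)$$
satisfies $\mathbb Ee^{-Z(t)}=\overline F(t)$ and is a hazard function. Fatou's lemma gives $Z(t)\ge\sum_j[Z]_j(t/T_j)$. The negative exponentials of both sides have mean $\overline F(t)$, so equality holds a.s. □

We next introduce the Weibull hazard functions. In the continuous case put $Q=\{1\}$ and $w_{\beta,1}(t)=t^\beta$. In the geometric case put $Q=[1,r)$ and
$$w_{\beta,y}(t)=\sum_{n\in\mathbb Z:\ yr^n<t}r^{n\beta},\qquad\beta>0,\ y\in Q.$$
In both cases $w_{\beta,y}>0$ and
$$w_{\beta,y}(t/s)=s^{-\beta}w_{\beta,y}(t),\qquad s\in\mathbb G.\tag{2.3}$$
For a measure $V$ on $\mathbb R^>\times Q$ let $w_V=\int w_{\beta,y}\,V(d\beta,dy)$. We call $V$ *admissible* if $w_V(t)<\infty$ for some $t$. In that case $w_V$ is a hazard function.

**Lemma 2.2.** *An admissible $V$ is determined by the restriction of $w_V$ to any interval $(0,t)$, and it depends measurably on this restriction.*

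**Proof.** In the continuous case, $w_V(e^{-x})$ is the Laplace transform of $V$. In the geometric case, the Stieltjes measure of $w_V$ gives mass $\int r^{-n\beta}V(d\beta\times B)$ to $r^{-n}B$ for each Borel set $B\subset Q$. These moments, for all large $n$, determine $V(\cdot\times B)$. Measurability holds because an injective Borel map between standard Borel spaces has a Borel inverse. □

Part (a) of the next result is due to Liu [12] when $I\ne\emptyset$. Part (b) shows that the existence assumption of [2] is redundant under (1.4).

**Proposition 2.3.** (a) *Let $N<\infty$ a.s. If $I\neq\emptyset$ or $\Lambda((0,1))=0$, then $\mathfrak F_T^+\ne\emptyset$.*

(b) *If $I\neq\emptyset$ and (1.4) holds, then $U\stackrel d=\sum_jT_j^{-\alpha}U_j$ has a finite nonnull solution $U\ge0$.*

**Proof.** Attach to the vertices i.i.d. Bernoulli($p$) variables $\varepsilon(v)$, independent of $\mathbf T$.

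(a) Let $q<1$ be the extinction probability of the tree $\{v:L(v)<\infty\}$, and fix $\gamma\in(q,1)$. We have $\inf_vL(v)>0$ a.s. This is clear if $\Lambda((0,1))=0$. If $\beta\in I$, it holds because the supermartingale $\sum_{|v|=n}L(v)^{-\beta}$ is a.s. bounded.

Thus $X_p=\inf\{L(v):\varepsilon(v)=1\}$ is positive, and it is finite on survival. Choose $c_p>0$ so that $f_p(t)=\mathbb P(X_p\ge c_pt)$ satisfies $f_p(1)\ge\gamma\ge f_p(2)$. Since $X_p=\inf_jT_j[X_p]_j$ unless $\varepsilon(\varnothing)=1$, the function $f_p$ satisfies (1.2) up to an error of at most $p$.

By Helly's theorem, $f_p\to f$ pointwise along some sequence $p\to0$. As $N<\infty$, both $f$ and its left continuous version satisfy (1.2), and $f(0+)$ and $f(\infty)$ are fixed points of $s\mapsto\mathbb Es^N$. They therefore equal $1$ and $q$, respectively.

(b) Passing to the weights $T_j^\alpha$, assume $\alpha=1$. Pick $0<\theta<\theta'<1$ with $m(\theta)<\infty$. There are $\ell\in\mathbb N$ and $b>1$ such that
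$$\mathbb E\,\#\{|v|=\ell:L(v)\le b\}>b^{\theta'}.$$
Indeed, otherwise splitting the sum $m(\eta)^\ell=\mathbb E\sum_{|v|=\ell}L(v)^{-\eta}$ at $L(v)=1$ gives $m(\eta)^\ell\le m(1)^\ell+\eta/(\eta-\theta')$ for all $\ell$ and all $\eta\in(\theta',1)$. This forces $m(\eta)\le1$, contrary to $\alpha=1$.

The vertices just counted generate an embedded Galton–Watson process, which we may truncate to have bounded offspring with mean still exceeding $b^{\theta'}$. Hence there are $\delta,\pi\in(0,1)$ such that, with probability at least $\pi$, each generation $k\ell$ contains at least $\delta b^{k\theta'}$ vertices with $L(v)\le b^k$.

The variable $U_p=c_p\sum_v(1-p)^{|v|}\varepsilon(v)/L(v)$ has finite mean and is positive with probability at least $\pi$. We can therefore choose $c_p$ so that its Laplace transform $\varphi_p$ satisfies $\varphi_p(1)=1-\pi/2$. Put $t_k=((1-p)^\ell/b)^k$. From $U_p\ge(1-p)^{k\ell}\sum_{|v|=k\ell}[U_p]_v/L(v)$ we obtain
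$$1-\pi/2\le1-\pi+\pi\,\varphi_p(t_k)^{\delta b^{k\theta'}},$$
whence $1-\varphi_p(t_k)\le\delta^{-1}b^{-k\theta'}$. For small $p$ we have $b^{-\theta'}\le t_1^\theta$. By monotonicity, $1-\varphi_p(t)\le Ct^\theta$ for all $t$, with $C$ independent of $p$.

Along some sequence $p\to0$, the $\varphi_p$ thus converge to the Laplace transform $\varphi$ of a finite nonnull variable. Finally,
$$\Big|\varphi_p(t)-\mathbb E\prod_j\varphi_p((1-p)t/T_j)\Big|\le p,$$
and $\sum_jT_j^{-\theta}<\infty$ a.s. controls the tails of the products uniformly. Hence $\varphi$ satisfies (1.2). □

## 3. Pathwise harmonic analysis

We write $\star$ for multiplicative convolution, so that $z\star\Lambda(t)=\int z(t/s)\Lambda(ds)$. For deterministic weights, $-\log\overline F$ is $\Lambda$-harmonic, which is the starting point of [6]. For random weights, $\mathbb EZ(t)$ is harmonic but may be infinite. The next lemma is the substitute. It needs neither integrability nor monotonicity, and for this reason it can be applied repeatedly.

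**Lemma 3.1.** *Every additive process $Y$ satisfies $Y(t)\ge Y\star\Lambda(t)$ a.s. for each $t>0$.*

**Proof.** Fix $\epsilon\in(0,1)$ and $K\in\mathbb N$. Put $\psi=\phi_Y\wedge K$ and let $\Lambda_K=\mathbb E\sum_{j\le K}\delta_{T_j}$ on $\mathbb R^>$. The process $\epsilon Y$ is additive, and Jensen's inequality gives $\phi_{\epsilon Y}\ge\epsilon\phi_Y\ge\epsilon\psi$. Using $x\ge1-e^{-x}\ge xe^{-x}$, we find
$$\begin{aligned}\phi_{\epsilon Y}(t)&\ge1-e^{-\phi_{\epsilon Y}(t)}=\mathbb E\Big[1-\exp\Big(-\sum_j\phi_{\epsilon Y}(t/T_j)\Big)\Big]\\&\ge\mathbb E\Big[1-\exp\Big(-\epsilon\sum_{j\le K}\psi(t/T_j)\Big)\Big]\ge\epsilon e^{-\epsilon K^2}\int\psi(t/s)\,\Lambda_K(ds).\end{aligned}$$
Replace $t$ by $t/L(v)$ and sum over $|v|=n$. Since $\sum_v(a_v\wedge K)\ge(\sum_va_v)\wedge K$,
$$\sum_{|v|=n}\phi_{\epsilon Y}\Big(\frac t{L(v)}\Big)\ge\epsilon e^{-\epsilon K^2}\int\Big(K\wedge\sum_{|v|=n}\phi_Y\Big(\frac t{sL(v)}\Big)\Big)\Lambda_K(ds).$$
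Let $n\to\infty$. By (2.2), Fubini's theorem and Fatou's lemma,
$$Y(t)\ge e^{-\epsilon K^2}\int\big(K\wedge Y(t/s)\big)\,\Lambda_K(ds)\quad\text{a.s.}$$
Now let $\epsilon\to0$ and then $K\to\infty$. □

For the rest of this section, $Z$ is an additive hazard function and
$$\tau=\tau_Z=\sup\{t:Z(t)<\infty\}\in(0,\infty].$$
Let $\sigma$ be the restriction of $\sum_j2^{-j}\mathbb P(T_j\in\cdot)$ to $\mathbb R^>\setminus\{1\}$. This is a nonzero finite measure, $\sigma\le\Lambda$, and its support generates $\mathbb G$. Put
$$c=\max\{1,\ \inf\operatorname{supp}\sigma\}.$$
If all weights are at least $1$, then $c$ is the essential infimum of the weights exceeding $1$.

**Lemma 3.2.** *Almost surely, the following hold.*

(a) *$Z\star\Lambda\le Z$ on $\mathbb R^>$.*

(b) *If $\Lambda((0,1))>0$, then $\tau=\infty$.*

(c) *For every $k\ge0$, the function $Z\star(\delta_1-\sigma)^{\star k}$ is finite, nondecreasing and left continuous on $(0,\tau)$ and vanishes at $0+$.*

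**Proof.** Part (a) follows from Lemma 3.1 and left continuity. For (b), choose $s<1$ with $\Lambda((0,s])>0$. Then $Z(t)\ge\Lambda((0,s])Z(t/s)$, so $\tau\ge\tau/s$.

For (c), let $J=\{t:Z(t)<\infty\}$ and let $D$ be a finite linear combination of the measures $\delta_a\star\sigma^{\star i}$ with $a\ge1$ and $i\ge0$. By (a), $Z\star|D|\le CZ$ for a constant $C$. So $Z\star D$ is well defined and left continuous on $J$. We claim:
$$Z\star D\ge0\text{ on }J\text{ a.s.}\quad\Longrightarrow\quad Z\star D\star(\delta_1-\sigma)\ge0\text{ on }J\text{ a.s.}\tag{3.1}$$

For $\eta>0$ put $Y=Z\star D+\eta Z$ on $J$ and $Y=\infty$ off $J$. This process is additive. For $t\in J$, (2.1) follows from the additivity of $Z$ by absolute convergence. For $t\notin J$ both sides are infinite, because $Y\ge\eta Z$.

If $t\in J$, then $t/s\in J$ for $\sigma$-almost all $s$, by (a). Lemma 3.1 therefore gives
$$Z\star D(t)+\eta Z(t)\ge Z\star D\star\sigma(t)$$
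a.s. for all rational $t\in J$ and rational $\eta>0$. Let $\eta\to0$ and use left continuity to get (3.1).

Apply (3.1) repeatedly, starting from $D=\delta_1-\delta_a$ with rational $a>1$. The function $g=Z\star(\delta_1-\sigma)^{\star k}$ then satisfies $g(t)\ge g(t/a)$ on $J$ for all such $a$. Being left continuous, it is nondecreasing. Finally, $|g|\le2^kZ$. □

We use the Choquet–Deny theorem [8, 9] in the following form, as in Section 3 of [6]. Let $\sigma'$ be a finite measure whose support generates $\mathbb G$, and let $\mu$ be a Radon measure on $\mathbb R^>$ with $\mu\star\sigma'=\mu$. Then $\mu$ is a mixture of the measures $s^\beta\lambda_{y\mathbb G}(ds)$, where $y\in Q$, $\int s^{-\beta}\sigma'(ds)=1$, and $\lambda_{y\mathbb G}$ is Haar measure on the coset $y\mathbb G$. If $\mu$ is finite near $0$, only $\beta>0$ can occur. In that case $\mu((0,\cdot))=w_V$ for an admissible $V$.

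**Proposition 3.3.** *Almost surely, there is an admissible $V$ such that $Z-w_V$ is nonnegative and nondecreasing on $(0,\tau)$ and vanishes on $(0,\tau/c)$.*

**Proof.** Fix a realization for which Lemma 3.2 holds. Let $\nu$ be the measure on $(0,\tau)$ with $\nu((0,t))=Z(t)$. Either $\tau=\infty$ or $\sigma$ is concentrated on $(1,\infty)$. So convolution with $\sigma$ is a well-defined positive operator on measures on $(0,\tau)$. By Lemma 3.2(c),
$$\nu\star(\delta_1-\sigma)^{\star k}\star\sigma^{\star i}\ge0\qquad\text{for all }i,k\ge0.$$

For $t<\tau$ and a Borel set $B\subset(0,t)$, the sequence $i\mapsto\nu\star\sigma^{\star i}(B)$ is thus completely monotone. By Hausdorff's theorem it is the moment sequence of a unique finite measure $M(\cdot,B)$ on $[0,1]$. Uniqueness makes $M$ countably additive in $B$. Hence the positive bimeasure $M$ extends to a measure on $[0,1]\times(0,\tau)$.

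Disintegrate it as $\rho(d\lambda)\nu_\lambda(dt)$, where $\rho$ is finite and $\nu_\lambda((0,t))<\infty$ for $t<\tau$. Then $\nu=\int\nu_\lambda\,\rho(d\lambda)$, and for all $i\ge0$,
$$\int\lambda^i\,\nu_\lambda\star\sigma\ \rho(d\lambda)=\nu\star\sigma^{\star(i+1)}=\int\lambda^{i+1}\nu_\lambda\,\rho(d\lambda).$$
Evaluate this on the intervals $(0,t)$ with rational $t<\tau$ and use uniqueness of moments again. For $\rho$-almost all $\lambda$ we obtain
$$\nu_\lambda\star\sigma=\lambda\nu_\lambda\quad\text{on }(0,\tau).\tag{3.2}$$

Let $\lambda>0$ and $\sigma'=\sigma/\lambda$. If $\tau=\infty$, the Choquet–Deny theorem gives $\nu_\lambda((0,\cdot))=w_{V_\lambda}$ for an admissible $V_\lambda$.

If $\tau<\infty$, we first extend $\nu_\lambda$ (for the half-line problem compare Lau and Rao [11]). Fix $t<\tau$ and let $\mu'$ be the restriction of $\nu_\lambda$ to $(0,t)$. By (3.2), $\mu'\star\sigma'=\mu'+\xi$ on $\mathbb R^>$, with a finite measure $\xi$ on $[t,\infty)$. Put
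$$\mu=\mu'+\xi\star\sum_{n\ge0}\sigma'^{\star n}.$$
This is a Radon measure, because $\int s^{-\theta}\sigma'(ds)<1$ for large $\theta$. It satisfies $\mu\star\sigma'=\mu$ and agrees with $\nu_\lambda$ on $(0,t)$. So $\nu_\lambda((0,\cdot))=w_{V_\lambda}$ on $(0,t)$. By Lemma 2.2, $V_\lambda$ does not depend on $t$.

By the same lemma, $V_\lambda$ is measurable in $\lambda$, and we put $V=\int_{(0,1]}V_\lambda\,\rho(d\lambda)$. On $(0,\tau)$ the function $g=Z-w_V$ is the distribution function of $M(\{0\}\times\cdot)$, and (3.2) gives $g\star\sigma=0$ there. Thus $g(t/s)=0$ whenever $t<\tau$ and $\sigma((0,s])>0$. It follows that $g$ vanishes on $(0,\tau/c)$. □

## 4. The set of solutions

Call an additive hazard function *singular* if it a.s. vanishes on some random neighborhood of $0$.

**Theorem 4.1.** *Let $T$ satisfy the standing assumption. A distribution $F$ on $(0,\infty]$ solves (1.1) if and only if*
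$$\overline F(t)=\mathbb E\exp\Big(-\int_{I\times Q}w_{\beta,y}(t)\,V(d\beta,dy)-R(t)\Big),\qquad t>0,\tag{4.1}$$
*where $R$ is a singular additive hazard function and $V$ is an endogenous admissible random measure on $I\times Q$ such that*
$$V(d\beta,dy)=\sum_jT_j^{-\beta}\,[V]_j(d\beta,dy)\quad\text{a.s.}\tag{4.2}$$
*The measure $V$ is a.s. uniquely determined by $F$. Moreover:*

(a) *If $\Lambda((0,1))>0$, then $R=0$ and $w_V$ is finite everywhere.*

(b) *If $\Lambda((0,1))=0$, then $R=0$ on $(0,\tau_R/c)$ and $R=\infty$ on $(\tau_R,\infty)$.*

**Proof.** If (4.2) holds, $w_V$ is an additive hazard function by (2.3). So is $w_V+R$, and (4.1) is a solution by Lemma 2.1. That lemma also shows that $F$ determines $w_V+R$. This function equals $w_V$ near $0$, so $F$ determines $V$ by Lemma 2.2.

Conversely, let $Z$ be the additive hazard function of a solution and take $V$ from Proposition 3.3. It is endogenous by Lemma 2.2. Additivity of $Z$ gives $[\tau]_j\ge\tau/T_j$. Hence, for $t<\tau/c$,
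$$w_V(t)=Z(t)=\sum_j[Z]_j(t/T_j)=\sum_jw_{[V]_j}(t/T_j).$$
By (2.3) and Lemma 2.2 this is (4.2).

Next, $w_V\le Z$ everywhere. For $t<\tau$ and all $k$, Lemma 3.2(a) therefore yields
$$\int m(\beta)^kw_{\beta,y}(t)\,V(d\beta,dy)=w_V\star\Lambda^{\star k}(t)\le Z(t)<\infty.$$
So $V$ is concentrated on $I\times Q$.

It remains to split off $R$, which requires care where $w_V=\infty$. On the interval $\{w_V<\infty\}$, the function $Z-w_V$ is nondecreasing and left continuous. Put
$$R_0(t)=\sup\{Z(u)-w_V(u):u<t,\ w_V(u)<\infty\}.$$
As $Z$ and $w_V$ are additive, $R_0(t)\le\sum_j[R_0]_j(t/T_j)$. If $w_V(t)<\infty$, both sides equal $Z(t)-w_V(t)$.

The functions $\sum_{|v|=n}[R_0]_v(t/L(v))$ thus increase with $n$. Their limit $R$ is nondecreasing and left continuous, and it is additive by monotone convergence. It equals $Z-w_V$ on $\{w_V<\infty\}$. Hence $R$ is singular and $Z=w_V+R$.

Finally, apply Proposition 3.3 to an arbitrary singular $R$. Its measure $V$ is zero by Lemma 2.2, so $R=0$ on $(0,\tau_R/c)$. This gives (b), and (a) follows with Lemma 3.2(b). □

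In probabilistic terms, $F$ is the law of $W'\wedge W''$, where $W'$ and $W''$ are conditionally independent given $\mathbf T$ and have hazard functions $w_V$ and $R$. Each of them solves (1.1), and $\tau_R/c\le W''\le\tau_R$. If $c=1$, the singular solutions are therefore exactly the laws of the positive endogenous variables $\tau$ with $\tau=\inf_jT_j[\tau]_j$.

For deterministic $T$ with $\inf_jT_j>1$, both $V$ and $R$ are deterministic. Then (4.2) confines $V$ to $\{m=1\}$. If $R$ vanishes on $(0,t)$, additivity makes it vanish on $(0,ct)$, so $R=0$. This recovers Proposition 3.3 and Theorem 4.2 of [6]. Proposition 2.3(b) there shows that the interval $(\tau_R/c,\tau_R)$ in (b) cannot be shortened in general.

**Corollary 4.2.** (a) *If $N<\infty$ a.s., then $\mathfrak F_T^+\neq\emptyset$ if and only if $I\ne\emptyset$ or $\Lambda((0,1))=0$. The "only if" part holds for every $N$.*

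(b) *If $I=\{\alpha\}$, every solution has the form $\overline F(t)=\mathbb E\exp(-H(t)t^\alpha)$, where $H$ is an endogenous element of $\mathfrak H\cup\{0\}$ with $H=\sum_jT_j^{-\alpha}[H]_j$. This applies whenever $m(\alpha)=1$ and $\mathbb E\sum_jT_j^{-\alpha}\log T_j=0$.*

(c) *If $\mathbb G=\mathbb R^>$, the Laplace transforms of the finite nonnegative solutions of $X\stackrel d=\sum_jX_j/T_j$ are exactly the functions $\mathbb E\exp(-\int t^\beta V(d\beta))$, where $V$ is an endogenous finite measure on $I\cap(0,1]$ satisfying (4.2).*

**Proof.** (a) Combine Theorem 4.1(a) with Proposition 2.3(a).

(b) If $\Lambda((0,1))=0$, then $m$ is nonincreasing and $I$ cannot be a single point. So Theorem 4.1(a) applies, and $H(t)=t^{-\alpha}w_V(t)$ has the stated properties. In the boundary case, Jensen's inequality for the probability measure $s^{-\alpha}\Lambda(ds)$ gives $m(\beta)>1$ for $\beta\ne\alpha$.

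(c) Such a transform $\varphi$ solves (1.2), and $-\log\varphi$ is concave. By (2.2), $Z(at)\le aZ(t)$ for $a\ge1$. Hence $\tau=\infty$ and $Z=w_V$, and $V$ cannot charge $(1,\infty)$. Conversely, the stated functions solve (1.2) and are mixtures of Laplace transforms. □

We now determine when the simple picture (1.3) is valid. Consider two properties of $T$.

- **(W)** Every $F\in\mathfrak F_T^+$ is a mixture of distributions with survival functions $\exp(-h(t)t^\alpha)$, $h\in\mathfrak H\cup\{0\}$.
- **(U)** There is a finite nonnull $U\ge0$ such that $\mathfrak F_T^+$ is given by (1.3).

**Theorem 4.3.** *Let $\Lambda$ be a measure on $\mathbb R^>$ with $m(0)>1$ and $I\ne\emptyset$.*

(a) *Property (U) holds for every $T$ with intensity measure $\Lambda$ if and only if (1.4) holds.*

(b) *Property (W) holds for every $T$ with intensity measure $\Lambda$ if and only if (1.4) holds or $I=\{\alpha\}$.*

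*When the respective condition fails, there is a counterexample with $N<\infty$ a.s.*

**Proof.** Assume (1.4). Then $m(\alpha)=1$ by continuity. We use Theorem 2.2 and Corollary 2.4 of [2], which in our notation state the following. Suppose that the standing assumption and (1.4) hold, that $m(\alpha)=1$, and that the additive equation in (1.3) has a finite nonnull solution $U\ge0$. Then the solutions $F$ for which $\overline F$ takes a value in $(0,1)$ are exactly those in (1.3).

Proposition 2.3(b) provides $U$. A Dirac measure at a point of $\mathbb R^>$ is a solution only if $\inf_jT_j=1$ a.s., and together with $\mathbb EN>1$ this would give $m(\alpha)>1$. So (U) holds, and hence (W). If $I=\{\alpha\}$, then (W) holds by Corollary 4.2(b).

Now suppose that (1.4) fails. Take $T$, $U^1$ and $U^2$ from Proposition 5.1 below. Then $Z_i(t)=t^{\beta_i}U^i$ are nonzero additive hazard functions. Let $F_1,F_2$ be the corresponding solutions.

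For (a), choose $\beta_1=\beta_2=\alpha$. Every $h\in\mathfrak H$ is constant on $\mathbb G$. So (U) would imply that one of $\overline F_1,\overline F_2$ dominates the other on $\mathbb G$. By (2.2), one of $U^1,U^2$ would then dominate the other a.s., which is not the case.

For (b), suppose also that $I\ne\{\alpha\}$, and choose $\beta_1>\alpha$. In the continuous case let $r>1$ be arbitrary. Under (W), Jensen's inequality gives $\overline F_1(rt)\ge\overline F_1(t)^{r^\alpha}$. Then (2.2) yields $r^{\beta_1}U^1\le r^\alpha U^1$ a.s., a contradiction. □

## 5. Solutions outside the Weibull family (1.3)

**Proposition 5.1.** *Let $\Lambda$ be a measure on $\mathbb R^>$ with $I\neq\emptyset$ and $m(\theta)=\infty$ for all $\theta\in[0,\alpha)$, and let $\beta_1,\beta_2\in I$. Then there are a sequence $T$ with intensity measure $\Lambda$ and $N<\infty$ a.s., and finite endogenous variables $U^1,U^2\ge0$, such that*
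$$U^i=\sum_jT_j^{-\beta_i}[U^i]_j\quad\text{a.s.},\qquad\mathbb P(U^1>U^2)>0,\qquad\mathbb P(U^2>U^1)>0.$$

For $\beta_1\ne\beta_2$, this shows that the measure $V$ in Theorem 4.1 can charge several shape parameters. For $\beta_1=\beta_2=\alpha=1$, it gives two fixed points of the smoothing transform that are not related by scaling. This includes examples in the boundary case.

We need some preparation. Call a set *bounded* if it is relatively compact in $\mathbb R^>$, and put $m_B(\theta)=\int_Bs^{-\theta}\Lambda(ds)$. For $\theta<\alpha$ we have $m_{(0,1]}(\theta)\le m(\alpha)\le1$. So the divergence of $m$ on $[0,\alpha)$ comes from large weights, and
$$\limsup_{x\to\infty}x^{-\theta}\Lambda([x,2x))=\infty\qquad\text{for all }\theta\in(0,\alpha).\tag{5.1}$$
In particular, every bounded Borel set $B$ satisfies $m_B<1$ on $I$. By continuity, $m_B(\theta)<1$ also holds for some $\theta\in(0,\alpha)$.

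A *switch* of probability $p>0$ is a family $(\varepsilon(v))_v$ of i.i.d. Bernoulli($p$) variables. A *block* is a bounded Borel set $D$ together with a switch of its own. Each vertex at which this switch equals $1$ receives children whose weights form a Poisson process with intensity $p^{-1}\Lambda(\cdot\cap D)$. All switches and Poisson processes are independent. If the blocks partition $\mathbb R^>$ and their probabilities are summable, the resulting $T$ has intensity measure $\Lambda$, and $N<\infty$ a.s.

Fix $\beta\in I$ and write $a(B)=m_B(\beta)$. For finitely many disjoint blocks with union $B$, let $\mathbb V_B$ be the set of vertices reached from the root through these blocks only. For a further switch $\varepsilon$ of probability $p$, put
$$Y(B,\varepsilon)=\sum_{v\in\mathbb V_B}\varepsilon(v)L(v)^{-\beta}.$$
Choose $\theta\in(0,\alpha)$ with $m_B(\theta)<1$. Since $\theta/\beta<1$,
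$$\mathbb EY(B,\varepsilon)=\frac p{1-a(B)},\qquad\mathbb EY(B,\varepsilon)^{\theta/\beta}\le\frac p{1-m_B(\theta)}.\tag{5.2}$$

The next lemma says that a new block can be added with little effect on such sums. It also says that a sum over one switch can be approximated by a sum over a much rarer one.

**Lemma 5.2.** *Keep the blocks forming $B$ fixed. Let $D$ be a further block, disjoint from $B$, with switch $\varepsilon'$ of probability $p'$. Let $\varepsilon$ be another switch, of probability $p$.*

(a) *For fixed $p$, the difference $Y(B\cup D,\varepsilon)-Y(B,\varepsilon)$ tends to $0$ in probability if $D$ is fixed and $p'\to0$. The same holds if $p'$ is fixed and $D=[x,2x)$ with $x\to\infty$.*

(b) *For fixed $p'$ and $\delta>0$, there are arbitrarily large $x$, together with $p\in(0,\delta)$ and $\kappa>0$, such that for $D=[x,2x)$,*
$$\mathbb P\big(|\kappa^{-1}Y(B\cup D,\varepsilon)-Y(B,\varepsilon')|>\delta\big)<\delta.$$

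**Proof.** Decompose each ancestral line at its first step in $D$. This gives
$$Y(B\cup D,\varepsilon)=Y(B,\varepsilon)+\sum_{v\in\mathbb V_B}\varepsilon'(v)L(v)^{-\beta}\,\Xi(v),\tag{5.3}$$
where $\Xi(v)$ is the sum of $T_j(v)^{-\beta}[Y(B\cup D,\varepsilon)]_{vj}$ over the children of $v$ from block $D$. Condition on $\mathbb V_B$, its weights and its switches. The $\Xi(v)$ with $\varepsilon'(v)=1$ are then i.i.d. copies of a compound Poisson variable $\Xi$ with mean
$$\kappa=\frac{a(D)}{p'}\cdot\frac p{1-a(B\cup D)}.$$

(a) The sum in (5.3) has conditional mean $\kappa Y(B,\varepsilon')$. In the first case this is a constant times $Y(B,\varepsilon')/p'$, which tends to $0$ in probability by the second relation in (5.2). In the second case $a(D)\to0$, so $\kappa\to0$.

(b) Put $p=Kp'/\Lambda(D)$, with a constant $K$ to be chosen. By (5.1), we can let $x\to\infty$ along a sequence on which $x^{-\theta}\Lambda(D)\to\infty$. Then $p\to0$ and $\kappa\ge K(2x)^{-\beta}$. For fixed $K$, (5.2) gives
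$$\mathbb E\big(Y(B,\varepsilon)/\kappa\big)^{\theta/\beta}=O\big(x^\theta/\Lambda(D)\big)\to0.$$
By (5.3) and $\mathbb EY(B,\varepsilon')<\infty$, it now suffices to make $\limsup_x\mathbb E|\Xi/\kappa-1|$ arbitrarily small.

Let $Y'$ be the part of $Y(B,\varepsilon)$ coming from generations at most $M$. Define $\Xi'\le\Xi$ like $\Xi$, with $Y'$ in place of $Y(B\cup D,\varepsilon)$. Then
$$\frac{\mathbb E\Xi'}\kappa=\big(1-a(B)^{M+1}\big)\frac{1-a(B\cup D)}{1-a(B)}\longrightarrow1-a(B)^{M+1}.$$
The Cauchy–Schwarz inequality gives $\mathbb EY'^2\le pC_M$, where
$$C_M=\mathbb E\Big(\sum_{v\in\mathbb V_B,\ |v|\le M}L(v)^{-\beta}\Big)^2<\infty$$
depends only on $M$ and the blocks in $B$. Therefore
$$\operatorname{Var}\Xi'=\frac{m_D(2\beta)}{p'}\,\mathbb EY'^2\le Kx^{-2\beta}C_M.$$
Altogether,
$$\limsup_x\mathbb E|\Xi/\kappa-1|\le2a(B)^{M+1}+2^\beta\sqrt{C_M/K}.$$
Choose first $M$ and then $K$ large. □

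**Proof of Proposition 5.1.** We choose the blocks inductively. At stage $n$ we have finitely many blocks with union $B_n$, two spare switches $\varepsilon_n^1,\varepsilon_n^2$ not yet attached to a block, and constants $c_n^1,c_n^2>0$. Put
$$U_n^i=c_n^iY(B_n,\varepsilon_n^i),\qquad\text{computed with }\beta=\beta_i.$$
Start with $B_0=\emptyset$, $c_0^i=1$ and two switches of probability $1/2$. Then $U_0^1$ and $U_0^2$ are independent Bernoulli($1/2$) variables.

To pass to stage $n+1$, let $i\in\{1,2\}$ have the parity of $n$ and take two steps.

1. Add the block $[2^{-n},2^n]\setminus B_n$ with a new switch of very small probability. By Lemma 5.2(a), both sums change as little as we wish.
2. Attach $\varepsilon_n^i$ to a block $[x,2x)$ with $x$ very large. Let $\varepsilon_{n+1}^i$ be the new switch from Lemma 5.2(b), and put $c_{n+1}^i=c_n^i/\kappa$. Keep the other spare switch and its constant. By Lemma 5.2(a), the corresponding sum again changes as little as we wish.

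We can thus arrange that both new switches have probability at most $2^{-n}$ and that
$$\mathbb P\big(|U_{n+1}^i-U_n^i|>2^{-n-5}\big)\le2^{-n-5},\qquad i=1,2.$$
These probabilities are not affected by later choices. The blocks partition $\mathbb R^>$, and their probabilities are summable.

By the Borel–Cantelli lemma, $U^i=\lim_nU_n^i$ exists and is finite a.s. With probability at least $7/8$, we have $|U^i-U_0^i|\le1/16$ for both $i$. Each of the events $\{U^1>U^2\}$ and $\{U^2>U^1\}$ therefore has probability at least $1/4-1/8$.

Almost surely, for all large $n$, we have $\varepsilon_n^i(\varnothing)=0$ and the finitely many finite weights at the root lie in $B_n$. For such $n$, $U_n^i=\sum_jT_j^{-\beta_i}[U_n^i]_j$, and this identity passes to the limit.

Finally, let $\varphi_i$ be the Laplace transform of $U^i$. Conditioning on all weights and switches of the first $n$ generations gives $e^{-U^i}=\lim_n\prod_{|v|=n}\varphi_i(L(v)^{-\beta_i})$ a.s. So $U^i$ is endogenous. □

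Our last result shows that singular solutions can occur alongside the exponential distributions. Take $T_j=N$ for $j\le N$, where $N\ge2$ is a random integer. Equation (1.1) becomes
$$W\stackrel d=N\min(W_1,\dots,W_N).\tag{5.4}$$
Here $\alpha=1$ and $\sum_jT_j^{-1}=1$ a.s., and every exponential distribution is a solution. If $\mathbb G=\mathbb R^>$ and $\mathbb E\log N<\infty$, there are no others, by [2]. The moment condition cannot be dropped. The example produces a hazard function with values $0$ and $\infty$ only, a phenomenon familiar from Galton–Watson processes with infinite mean [13].

**Proposition 5.3.** *There is a random integer $N\ge2$ with $\mathbb P(N=2)\,\mathbb P(N=3)>0$, so that $\mathbb G=\mathbb R^>$, for which (5.4) has a solution concentrated on the positive rationals.*

**Proof.** Put $n_0=3$ and $p_1=1/4$. Given $n_{k-1}$ and $p_k$, let $b_k=n_{k-1}^{\lceil k/p_k\rceil}$ and choose $\theta_k\in(0,1)$ with
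$$n_{k-1}^{1-\theta_k}(1-p_k)\le1-p_k/2.$$
Then choose an integer $n_k>n_{k-1}$ so large that $p_{k+1}=k/n_k$ satisfies
$$p_{k+1}\le p_k/2\qquad\text{and}\qquad4(n_kb_k)^{\theta_k}p_{k+1}/p_k\le e^{-k}.$$
Let $\mathbb P(N=n_k)=p_k$ for $k\ge1$, and split the remaining mass equally between $2$ and $3$.

Write $N(v)$ for the number of children of $v$. Call $v$ *$k$-large* if $N(v)\ge n_k$, and *$k$-early* if none of its strict ancestors is $k$-large. Put $\tau_k=\min\{L(v):v\text{ is }k\text{-large}\}$, and let $v_k$ be the first minimizer in a fixed enumeration of $\mathbb V$. It is $k$-early. Each of the following statements fails with probability at most $e^{-k}$.

(i) *$\tau_k\le b_k$.* It suffices that one of the first $\lceil k/p_k\rceil$ vertices of the line $\varnothing,1,11,\dots$ is $k$-large.

(ii) *No $k$-early vertex with $L(v)\le n_kb_k$ is $(k+1)$-large.* Indeed,
$$\mathbb E\sum_{v\ k\text{-early}}L(v)^{-\theta_k}=\sum_{\ell\ge0}\Big(\mathbb E\,N^{1-\theta_k}\mathbf 1_{\{N<n_k\}}\Big)^\ell\le\frac2{p_k},$$
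and $\mathbb P(N\ge n_{k+1})\le2p_{k+1}$. So the expected number of exceptions is at most $4(n_kb_k)^{\theta_k}p_{k+1}/p_k$.

(iii) *Some child of $v_k$ is $(k+1)$-large.* The vertex $v_k$ is determined by the values $N(v)$ at $k$-early vertices, and its children are not $k$-early. The failure probability is thus at most $(1-p_{k+1})^{n_k}$.

Suppose that (i)–(iii) hold. Then $N(v_k)=n_k$ by (i) and (ii), and $\tau_{k+1}\le n_k\tau_k$ by (iii). On the other hand, a $(k+1)$-large vertex $v$ either has a $k$-large strict ancestor, or satisfies $L(v)>n_kb_k$ by (ii). In both cases $L(v)\ge n_k\tau_k$. Hence $\tau_{k+1}=n_k\tau_k$.

By the Borel–Cantelli lemma, the sequence $\tau_k/(n_1\cdots n_{k-1})$ is a.s. eventually constant. Its limit $\tau$ is a positive rational number. As soon as $n_k>N$, we have $\tau_k=N\min_{j\le N}[\tau_k]_j$. Therefore $\tau=N\min_{j\le N}[\tau]_j$ a.s., and the law of $\tau$ solves (5.4). □
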